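\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}

\title{Global dynamics in a free boundary model of active locomotion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid crawling cell driven by myosin contraction is described by a Keller--Segel system on a moving interval, with an activity parameter $P$ and a viscosity parameter $Z$. Static cells and traveling waves are known to be stable under small perturbations in certain regimes. In this paper we treat arbitrary initial data. We prove that, for every $Z$, the first bifurcation point $P_0(Z)$ is a sharp global threshold for motility: if $P\le P_0$ every cell comes to rest, while if $P>P_0$ a generic cell never does. The main ingredient is a new sharp inequality, which shows that the entropy is a Lyapunov functional exactly up to $P_0$. We then determine the global dynamics above the threshold in two regimes: $P$ near $P_0$ with $Z$ arbitrary, and $Z$ large with $P/Z$ in any bounded range. There every solution converges, an open dense set of solutions converges exponentially to one of two mirror-image monotone traveling waves, and all other waves and static states are unstable.
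\end{abstract}

\section{Introduction}

A cell resting on a substrate can polarize and start to crawl without any external cue. In keratocytes the transition is driven by myosin motors. They contract the actin network, and the resulting flow carries them to what becomes the rear of the cell. Diffusion opposes this feedback, and their competition decides whether the cell moves.

The minimal description of this mechanism is the one-dimensional Keller--Segel system with free boundaries of Recho, Putelat and Truskinovsky \cite{RPT13,RPT15}. They found its static states and traveling waves and studied their stability numerically. Bifurcation and linear stability in two-dimensional versions were analyzed in \cite{BKL,RB,SRB}.

Nonlinear stability was addressed by Berlyand, Safsten and Truskinovsky \cite{BST}, in the limit of a rigid cell. They proved local asymptotic stability of the homogeneous state for $P/Z<\pi^2$, and of the first branch of traveling waves for large $Z$ and small velocity. They also conjectured that the other branches are unstable. Such local results leave open what a given cell actually does. A strongly polarized cell might keep moving below the bifurcation point. Above it, the cell might stop in an inhomogeneous state, or oscillate forever.

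The present paper studies these questions for the rigid model. For every $Z>0$ we show that all solutions converge to the homogeneous state if $P\le P_0(Z)$, where $P_0$ is the first bifurcation point (Theorem \ref{thm:rest}). If $P>P_0(Z)$, all static states are unstable, and for generic data the speed exceeds a fixed positive value at arbitrarily large times (Theorem \ref{thm:move}). These two results cover all values of the parameters. We then prove that the monotone traveling waves attract an open dense set of data (Theorem \ref{thm:waves}). This holds near the threshold for every $Z$, and for $P/Z$ in any bounded range if $Z$ is large. The second regime contains the one of \cite{BST} as well as arbitrarily fast waves, and in it the conjecture of \cite{BST} follows.

The main difficulty is that the Keller--Segel free energy is not a Lyapunov functional once the boundary moves; see \eqref{eq:free}. We use the entropy instead. Its decay up to $P_0$ is equivalent to a nonlinear inequality whose best constant must equal that of its linearization. We pass to the dual problem, a bound on the ground state energy of a Schr\"odinger operator, and apply the Riccati substitution. This kind of duality goes back to Keller \cite{Kel}; see also \cite{DELL}. The new step is to add to the resulting quartic functional a null Lagrangian that makes its main part pointwise nonnegative.

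Global results were previously known for related equations in two limiting situations. Entropy methods give a critical mass for polarization models whose drift is determined by boundary values of the density \cite{CHMV,EMV}. A drift of this kind appears here formally as $Z\to0$. For $Z=\infty$, Chelly and Recho \cite{CR} found a quasi-potential, and the model reduces to the flame front equation studied by Berestycki, Kamin and Sivashinsky \cite{BKS}. We use this limit in Section \ref{sec:waves}.

We do not prove convergence for all $P>P_0(Z)$. Outside the two regimes above, only Theorem \ref{thm:move} is available, and the bounds that define these regimes are not explicit. The elastic cell is not treated.

\section{The model}

Let $I=(-\frac12,\frac12)$. A bar denotes the mean value, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. In the frame of the cell center $c(t)$, the myosin density $m$ and the pressure $\phi$ satisfy (``Model C'' of \cite{BST})
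\begin{equation}\label{eq:C}
\begin{cases}
m_t=m''+Vm'-(m\phi')',& m'(\pm\frac12)=0,\quad \bar m=1,\\
-Z\phi''+\phi=Pm,& \phi,\ \phi'\text{ periodic on }I,
\end{cases}
\end{equation}
where $V=\phi'(\frac12)=\dot c$ is the velocity of the cell and $P,Z>0$.

It is convenient to use the relative flow $w=\phi'-V$ and the parameters $\alpha=P/Z$, $\epsilon=1/Z$. Since $\phi'$ has mean zero, $V=-\bar w$, and \eqref{eq:C} becomes
\begin{equation}\label{eq:w}
m_t=-J',\quad J=mw-m',\qquad -w''+\epsilon(w-\bar w)=\alpha m',\quad w(\pm\tfrac12)=0 .
\end{equation}
This form also makes sense for $\epsilon=0$. We write $p=(\alpha,\epsilon)$ and take as phase space
\[X=\{m\in H^1(I):\ m>0\text{ on }\bar I,\ \bar m=1\}.\]

\begin{lemma}\label{lem:flow}
Problem \eqref{eq:w} generates a global semiflow $S_p(t)$ on $X$, which depends smoothly on $p$ and on the data. For $p$ in a compact set, there is a compact subset of $X$ in which every orbit eventually remains.
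\end{lemma}
\begin{proof}
The linear map $m\mapsto w$ is bounded from $L^2$ to $H^1_0$ and from $H^1$ to $H^2$, and it is analytic in $p$. Hence $m\mapsto(mw)'$ is analytic from $H^1$ to $L^2$, and the local theory of \cite{Hen} applies. Nonnegative data become positive by the strong maximum principle.

The Green's function of $-Z\partial_x^2+1$ gives $|\phi'|\le P/2Z$, so $|w|\le\alpha$. This bound is also true for $\epsilon=0$. Thus $\frac d{dt}\|m\|^2\le-\|m'\|^2+\alpha^2\|m\|^2$, and Nash's inequality with $\bar m=1$ gives an absorbing ball in $L^2$. Since $\|(mw)'\|\le C(1+\|m\|)\|m\|_{H^1}$, parabolic smoothing gives global existence and an absorbing ball in $H^{3/2}$. The images of its nonnegative elements of mean one under the maps $S_p(1)$ form the required set.
\end{proof}

Equilibria of \eqref{eq:w} satisfy $m'=mw$. They are \emph{static states} if $V=0$ and \emph{traveling waves} otherwise. The linearization at an equilibrium has compact resolvent. We call the equilibrium \emph{stable} if all eigenvalues have negative real part, and \emph{unstable} if some eigenvalue has positive real part. A subset of $X$ is \emph{thin} if it is contained in countably many $C^1$ hypersurfaces. In particular, thin sets are meagre.

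The threshold is defined by
\begin{equation}\label{eq:threshold}
\E(w)=\int_I w'^2+\epsilon(w-\bar w)^2,\qquad \alpha_0(\epsilon)=\min_{w\in H^1_0}\frac{\E(w)}{\|w\|^2},\qquad P_0(Z)=Z\alpha_0(1/Z).
\end{equation}
Clearly $\alpha_0(\epsilon)\ge\alpha_0(0)=\pi^2$. The minimizer is unique up to a factor and even, it has one sign, and its slopes at the ends are nonzero (Appendix A). Solving for it gives
\[\tanh\frac{\sqrt{1-P_0}}{2\sqrt Z}=P_0\frac{\sqrt{1-P_0}}{2\sqrt Z},\]
which is the bifurcation condition of \cite{BST,RPT15}.

The linearization at $m=1$ is self-adjoint, with quadratic form $-\|u'\|^2+\int u'W$, where $W$ is the flow generated by $u$ through \eqref{eq:w}. Its largest eigenvalue therefore has the sign of $\alpha-\alpha_0$. At $\alpha=\alpha_0$ its kernel is spanned by an odd function $u_0$, and $u_0'$ is the minimizer in \eqref{eq:threshold}.

\section{Stationary Solutions}

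We first show that below the threshold every cell stops. Let $H(m)=\int_I m\log m\ge0$.

\begin{theorem}\label{thm:rest}
Let $Z>0$ and $P\le P_0(Z)$. Every solution of \eqref{eq:C} with data in $X$ converges to $1$ in $H^1$, and $V(t)\to0$. The entropy decays exponentially if $P<P_0$, and $H(m(t))=O(1/t)$ if $P=P_0$.
\end{theorem}

Along solutions of \eqref{eq:w},
\begin{equation}\label{eq:entropy}
\frac{dH}{dt}=-\int_I\frac{m'^2}{m}+\int_I m'w .
\end{equation}
The key step is the following inequality.

\begin{theorem}\label{thm:ineq}
For each $\epsilon\ge0$ there is $c>0$ such that, for all $\alpha>0$ and $m\in X$,
\begin{equation}\label{eq:ineq}
\int_I\frac{m'^2}{m}-\int_I m'w\ \ge\ \Big(\frac1\alpha-\frac1{\alpha_0}\Big)\E(w)+c\min\{\E(w),\E(w)^2\}.
\end{equation}
\end{theorem}

If $G$ is the periodic Green's function of $-Z\partial_x^2+1$, then \eqref{eq:ineq} with $\alpha=\alpha_0$ gives
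\[\int_I\frac{m'^2}{m}\ge\frac{P_0(Z)}{2Z}\iint_{I\times I}G(x-y)\big(m(x)-m(y)\big)^2\,dx\,dy .\]
The constant is optimal, as one sees by taking $m=1+tu_0$ with $t\to0$. We will deduce Theorem \ref{thm:ineq} from its dual form.

\begin{proposition}\label{prop:dual}
For each $\epsilon\ge0$ there is $c>0$ with the following property. If $f,w\in H^1_0(I)$ satisfy $w'=f'+\frac12(f^2-\nu)$ with $\nu=\overline{f^2}$, then
\[\E(w)\ge\alpha_0\nu+c\min\{\nu,\nu^2\}.\]
\end{proposition}

For $\epsilon>0$ we stretch $I$ to $(0,L)$, where $L=\sqrt\epsilon$, and divide $f$ and $w$ by $L$. The relation between $f$ and $w$ is preserved. With $\mu=\alpha_0/L^2=P_0$, the claim becomes
\begin{equation}\label{eq:scaled}
\int_0^L w'^2+(w-\bar w)^2\ge\mu L\nu+c\min\{\nu,\nu^2\}.
\end{equation}
Until the end of the proof of Proposition \ref{prop:dual} we work on $(0,L)$, and parity refers to the point $L/2$. Let $U>0$ be the minimizer in \eqref{eq:threshold}, stretched to $(0,L)$ and normalized by $\bar U=1$. Then
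\begin{equation}\label{eq:U}
-U''+(1-\mu)U=1,\qquad U(0)=U(L)=0 .
\end{equation}
Set
\[A=\max U,\qquad \kappa^2=\overline{U^2}\ge1,\qquad s=U'(0)=\frac{\mu L}2,\qquad \gamma=1-\mu+\frac{4\pi^2}{L^2}.\]
The proof uses two lemmas. The first collects properties of $U$ and is proved in Appendix A.

\begin{lemma}\label{lem:U}
There is $\beta>0$ with $\frac23\le\beta A\le\frac34$ and $1-\beta\kappa^2=A(1-\beta A)$. The function
\[\Pi(x)=\int_0^x\big(U-1-\beta(U^2-\kappa^2)\big)\]
is odd and vanishes at $0$ and $L$. With $N=\beta^2A^7$,
\begin{equation}\label{eq:Pi}
\|\Pi\|^2\le\frac{N}{24s^3}<\frac19\tanh\frac L2,\qquad \|\Pi\|_\infty^2\le\frac N{64s^2},\qquad R:=0.21\,\frac N{s^2}<\frac25\gamma .
\end{equation}
\end{lemma}

The second lemma is algebraic. For $\sigma\in\{\frac13,\frac12\}$ let $\Psi_\sigma(\delta)=\delta-\sigma\delta^2$. For real $g,\delta$ and $U=U(x)\in(0,A]$, define
\[\mathcal P_\sigma=\frac{g^2}U+\delta^2+2\delta g+2\beta\delta(U^2-\kappa^2)-2\beta\Psi_\sigma(\delta)\big((U+g)^2-\kappa^2\big).\]

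\begin{lemma}\label{lem:point}
If $\delta\le1$, then $\mathcal P_{1/3}\ge\frac13\delta^2$. If $\delta\le\frac12$, then $\mathcal P_{1/2}\ge\frac25\,g^2/U$.
\end{lemma}
\begin{proof}
Put $z=\beta U\in(0,\frac34]$, $h=g/U$, $Y=1-2z(1-\sigma\delta)$ and $B=z+\frac3{16z}$. By Lemma \ref{lem:U},
\[1-\beta\kappa^2=\frac{U\,\beta A(1-\beta A)}{z}\ge\frac{3U}{16z}.\]
Expanding $\mathcal P_\sigma$, we obtain
\[\mathcal P_\sigma\ge(1-2\sigma)\delta^2+U\big[(1-2z\Psi_\sigma)h^2+2Yh\delta+2\sigma B\delta^2\big].\]
In each case it remains to check a discriminant.

Let $\sigma=\frac13$ and $\delta=1-\xi$ with $\xi\ge0$, and put $y=1-\frac43z\ge0$. Then
\[Y=y-\tfrac23z\xi,\qquad 1-2z\Psi_\sigma=y+\tfrac23z\xi+\tfrac23z\xi^2 .\]
We have $z\le B$, and $y\le\frac23B$ because $2z+\frac1{8z}\ge1$. Hence
\[Y^2\le y^2+\tfrac49z^2\xi^2\le\tfrac23B(1-2z\Psi_\sigma),\]
which proves the first claim.

Let $\sigma=\frac12$ and $\delta=\frac12-\xi$ with $\xi\ge0$. Put $y=1-\frac32z\ge-\frac18$ and $y_1=\frac35-\frac34z$. Then
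\[Y=y-z\xi,\qquad 1-2z\Psi_\sigma-\tfrac25=y_1+z\xi+z\xi^2 .\]
We need $Y^2\le B(y_1+z\xi+z\xi^2)$. Since $B\ge z$ and $B\ge\frac14\ge-2y$, it suffices to have $y^2\le By_1$. Now
\[z(By_1-y^2)=\tfrac9{80}-\tfrac{73}{64}z+\tfrac{18}5z^2-3z^3 .\]
This cubic has its only local minimum at $z=0.2176\ldots$, where it exceeds $0.003$, and it exceeds $0.016$ at $z=\frac34$. So it is positive on $[0,\frac34]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
Assume first that $\epsilon>0$. We may take $\nu>0$. Write $w-\bar w=f+d$, so that $d'=\frac12(f^2-\nu)$ and $d(0)=d(L)$. Since $\int f'd'=0$, the left side of \eqref{eq:scaled} equals
\[\int f'^2+d'^2+(f+d)^2 .\]
Define $b>0$ by $\nu=b^2\kappa^2$, and set
\[r=\frac{|f|}b,\qquad g=r-U,\qquad \delta=1-\frac{|d|}b\le1,\qquad v=\tfrac12(r^2-\kappa^2).\]
Since $(f+d)^2\ge(|f|-|d|)^2$, it is enough to prove that
\[\Phi:=\int r'^2+\delta'^2+(r-1+\delta)^2-\mu r^2\ \ge\ c\min\{1,b^2\}.\]

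By \eqref{eq:U} and $\bar U=1$,
\[\int r'^2+(r-1)^2-\mu r^2=Q(g):=\int g'^2+(1-\mu)g^2 .\]
Picone's inequality $\int g'^2\ge\int(-U''/U)g^2$ gives $Q(g)\ge\int g^2/U$ for every $g\in H^1_0$. The definition of $\Pi$ gives
\[\int\delta(U-1)=\beta\int\delta(U^2-\kappa^2)-\int\Pi\delta' .\]
Finally, $\delta$ is a function of $d$, and $d$ is periodic. So we have the null Lagrangian
\[\int\Psi_\sigma(\delta)(r^2-\kappa^2)=\frac2{b^2}\int\Psi_\sigma\big(1-|d|/b\big)\,d'=0 .\]
Combining these identities, for either value of $\sigma$,
\begin{equation}\label{eq:Phi}
\Phi=\Big(Q(g)-\int\frac{g^2}U\Big)+\int\mathcal P_\sigma+\int\big(\delta'^2-2\Pi\delta'\big).
\end{equation}

\emph{Case 1: $\max\delta\ge\frac12$.} Take $\sigma=\frac13$. Periodic functions satisfy $\int\delta^2+\delta'^2\ge2\tanh(L/2)\max\delta^2$. By Lemma \ref{lem:point},
\[\Phi\ge\frac13\int(\delta^2+\delta'^2)-\frac32\|\Pi\|^2\ge\frac16\tanh\frac L2-\frac32\|\Pi\|^2 .\]
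The right side is a positive constant by \eqref{eq:Pi}.

\emph{Case 2: $\max\delta<\frac12$.} Then $d$ has no zero, so $\delta'=\pm bv$ with a fixed sign. Taking $\sigma=\frac12$ in \eqref{eq:Phi} gives
\begin{equation}\label{eq:case2}
\Phi\ge\tfrac25Q(g)+b^2\|v\|^2-2b\Big|\int\Pi v\Big| .
\end{equation}
We may assume $\|r'\|^2\le1.01\,\mu L\kappa^2=2.02\,s\kappa^2$, since otherwise $\Phi\ge0.01\mu L$. Let $v_\pm$ be the positive and negative parts of $v$. The function $r$ rises from $0$ to at least $\kappa$ and returns to $0$, so
\begin{equation}\label{eq:vminus}
\|v_-\|\,\|r'\|\ge\int v_-|r'|\ge\int_0^\kappa(\kappa^2-t^2)\,dt=\tfrac23\kappa^3 .
\end{equation}
Thus $\|v_-\|^2\ge0.22\,\kappa^4/s$. Using $r^2\le\kappa^2+2v_+$, the bounds \eqref{eq:Pi} and $\kappa\ge1$, we find
\begin{align*}
\int\Pi^2r^2&\le\kappa^2\|\Pi\|^2+2\|\Pi\|_\infty\|\Pi\|\,\|v_+\|
\le\Big(\kappa^2+\frac{\|\Pi\|_\infty^2}R\Big)\|\Pi\|^2+R\|v_+\|^2\\
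&\le0.045\,\frac{\kappa^4N}{s^3}+R\|v_+\|^2\le R\|v\|^2 .
\end{align*}

Let the subscripts $e$ and $o$ denote even and odd parts. Since $\Pi$ is odd and $U$ is even, $\int\Pi v=\int\Pi r_eg_o$. Also $\int\Pi^2r_e^2\le\int\Pi^2r^2$. Therefore
\[\Big|\int\Pi v\Big|\le\sqrt R\,\|g_o\|\,\|v\| .\]
The function $g_o$ vanishes at $0$, $L/2$ and $L$, so $Q(g)=Q(g_e)+Q(g_o)\ge\gamma\|g_o\|^2$. Inserting this into \eqref{eq:case2},
\[\Phi\ge\Big(1-\frac{5R}{2\gamma}\Big)b^2\|v\|^2\ge cb^2 .\]
This proves \eqref{eq:scaled}.

If $\epsilon=0$, then on $I$ we have $\E(w)=\|f'\|^2+\frac14\|f^2-\nu\|^2$ and $\|f'\|^2\ge\pi^2\nu$. Either $\|f'\|^2\ge2\pi^2\nu$, or the argument for \eqref{eq:vminus} gives $\|f^2-\nu\|\ge c\nu$. In both cases the claim follows.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Let $-\nu$ be the lowest Neumann eigenvalue of $-4\partial_x^2+2w'$ on $I$, and let $\chi>0$ be its eigenfunction. Testing the quadratic form with $\sqrt m$ gives
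\[\int\frac{m'^2}m-2\int m'w\ge-\nu .\]
By \eqref{eq:w}, $\int m'w=\E(w)/\alpha$. So the left side of \eqref{eq:ineq} is at least $\E(w)/\alpha-\nu$.

The function $f=2\chi'/\chi\in H^1_0$ satisfies $w'=f'+\frac12(f^2-\nu)$, and integration shows that $\nu=\overline{f^2}$. If $\nu\le\E(w)/2\alpha_0$, then \eqref{eq:ineq} is immediate. Otherwise it follows from Proposition \ref{prop:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rest}]
Integrating the equation for $w$ gives $\alpha\|m-1\|\le(1+\epsilon)\|w'\|$. Hence $H\le\|m-1\|^2\le C\E(w)$. By \eqref{eq:entropy} and \eqref{eq:ineq}, for $\alpha\le\alpha_0$,
\begin{equation}\label{eq:decay}
\frac{dH}{dt}\le-c(\alpha_0-\alpha)H-c\min\{H,H^2\},
\end{equation}
with $c=c(p)>0$. This gives the stated rates. By Lemma \ref{lem:flow} the orbit is precompact in $X$. Since $H$ vanishes only at $m=1$, the orbit converges to $1$ in $H^1$. The same proof applies when $\epsilon=0$.
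\end{proof}

\section{Persistence of Motion}

We now show that the conclusion of Theorem \ref{thm:rest} fails for generic data as soon as $P$ exceeds $P_0$.

\begin{theorem}\label{thm:move}
Let $Z>0$ and $P>P_0(Z)$. Then every static state is unstable. There are $V_*>0$ and a thin set $\Sigma\subset X$ such that every solution with data outside $\Sigma$ satisfies
\[\limsup_{t\to\infty}|V(t)|\ge V_* .\]
\end{theorem}

A static state satisfies $Pm=e^{\phi+\theta}$ for some constant $\theta$, and
\begin{equation}\label{eq:static}
-Z\phi''+\phi=e^{\phi+\theta},\qquad \phi'(\pm\tfrac12)=0,\qquad \phi(\tfrac12)=\phi(-\tfrac12).
\end{equation}
By uniqueness for the initial value problem, $\phi$ is even and is symmetric about each of its critical points. If $\phi$ is not constant, these points are nondegenerate, and $\phi$ consists of $n\ge1$ strictly monotone laps on $(0,\frac12)$. Let $\mathcal S_n$ be the set of such states. We write
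\[\ell=-Z\partial_x^2+1-Pm,\qquad\text{so that}\quad \ell\phi'=0 .\]
The proof requires two lemmas.

\begin{lemma}\label{lem:count}
The set of static states is countable.
\end{lemma}
\begin{proof}
Fix $n$ and put $l=1/2n$. Solve the differential equation in \eqref{eq:static} with $\phi(0)=a$ and $\phi'(0)=0$. Near any of its points, $\mathcal S_n$ is the set of pairs $(a,\theta)$ satisfying the two analytic equations
\[\phi'(l)=0,\qquad \int_0^l\phi=Pl .\]
Their derivatives in $a$ are $\eta'(l)$ and $\int_0^l\eta$, where $\ell\eta=0$, $\eta(0)=1$ and $\eta'(0)=0$.

These derivatives cannot both vanish. If they did, integrating $\ell\eta=0$ would give $\int_0^lm\eta=0$. By Sturm's separation theorem, applied to $\eta$ and $\phi'$, the function $\eta$ has exactly one zero $x_0$ in $(0,l)$. Since $m$ is strictly monotone there, $\int_0^l(m-m(x_0))\eta\ne0$, a contradiction.

So one of the equations defines an analytic curve $a=a(\theta)$. On this curve the other equation either has isolated zeros or holds identically. Let $\mathcal C$ be the set of non-isolated points of $\mathcal S_n$. Near each of its points, $\mathcal C$ is an arc parametrized by $\theta$, so $\theta$ has no local extremum on $\mathcal C$. But $\mathcal C\cup\{1\}$ is compact by Lemma \ref{lem:flow}. If $\mathcal C$ were nonempty, the maximum and minimum of $\theta$ on this set would differ, and one of them would be attained in $\mathcal C$. Hence $\mathcal S_n$ is discrete, and therefore countable.
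\end{proof}

\begin{lemma}\label{lem:unstable}
Every nonconstant static state is unstable.
\end{lemma}
\begin{proof}
For $u$ of mean zero, let $\psi$ be the periodic solution of $-Z\psi''+\psi=Pu$. Put
\[V(u)=\psi'(\tfrac12),\qquad \mathcal Lu=\frac um-\psi .\]
Let $K$ be the inverse of $\eta\mapsto-(m\eta')'$ with Neumann conditions, acting on functions of mean zero. It is positive and compact. Since \eqref{eq:C} can be written as $m_t=(m(\log m-\phi+Vx)')'$, the eigenvalue problem is
\begin{equation}\label{eq:eig}
\lambda Ku+\mathcal Lu+V(u)x=\text{const}.
\end{equation}
The variational characterization of $\psi$ gives
\begin{equation}\label{eq:L}
\langle u,\mathcal Lu\rangle=\min_\chi\Big\{\int\frac{(u-m\chi)^2}m+\frac1P\int Z\chi'^2+(1-Pm)\chi^2\Big\}.
\end{equation}
The minimum is over periodic $\chi\in H^1$ and is attained at $\chi=\psi$.

Let $n\ge2$. We use the eigenvalue count familiar from chemotaxis (cf.\ \cite{Sch}). For even $u$ we have $V(u)=0$, so \eqref{eq:eig} is self-adjoint on even functions. Zero is the $n$th Dirichlet eigenvalue of $\ell$ on $(0,\frac12)$, so $\ell$ has at least two negative Neumann eigenvalues there. Hence there is an even $\chi$ with $\int m\chi=0$ for which the last integral in \eqref{eq:L} is negative. Then $u=m\chi$ satisfies $\langle u,\mathcal Lu\rangle<0$, and \eqref{eq:eig} has a positive eigenvalue.

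Let $n=1$, and restrict to odd functions. Then $\psi$ vanishes at $0$ and $\frac12$, and $\phi'$ is the Dirichlet ground state of $\ell$ on $(0,\frac12)$. By \eqref{eq:L}, $\mathcal L\ge0$, with kernel spanned by $m'$. Since $\mathcal L$ is a compact perturbation of $1/m$, the function
\[u_\lambda=-(\lambda K+\mathcal L)^{-1}x\]
is defined and continuous for $\lambda>0$. It solves \eqref{eq:eig} if $V(u_\lambda)=1$.

As $\lambda\to\infty$, we have $\lambda\langle u_\lambda,Ku_\lambda\rangle\le|\langle x,u_\lambda\rangle|\le C\langle u_\lambda,Ku_\lambda\rangle^{1/2}$. So $u_\lambda\to0$ in $(H^1)^*$. Since $V$ is given by integration against a smooth function, $V(u_\lambda)\to0$. As $\lambda\to0$, the kernel of $\mathcal L$ dominates:
\[\lambda V(u_\lambda)\to-\frac{\langle m',x\rangle\,V(m')}{\langle m',Km'\rangle}=-\frac{\big(m(\frac12)-1\big)\,\phi''(\frac12)}{\langle m',Km'\rangle}>0 .\]
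The sign holds because $m$ and $\phi$ both have a strict maximum at $\frac12$, or both have a strict minimum. Hence $V(u_\lambda)=1$ for some $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:move}]
The state $m=1$ is unstable because $P>P_0$, and the other static states are unstable by Lemma \ref{lem:unstable}. For each static state, Lemma \ref{lem:thin} in Appendix B provides a neighborhood such that the data of orbits eventually staying in it form a thin set. Let $\Sigma$ be the union of these sets. It is thin by Lemma \ref{lem:count}.

Suppose that no $V_*$ exists. Then there are orbits starting outside $\Sigma$ with $|V|\le1/j$ on their $\omega$-limit sets $\Omega_j$. Along a subsequence, $\Omega_j$ converges in the Hausdorff metric to an internally chain transitive set $\Omega$ on which $V=0$ (Theorem \ref{thm:chain}). A direct computation gives
\begin{equation}\label{eq:free}
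\frac d{dt}\int\Big(m\log m-\tfrac12m\phi\Big)=-\int\frac{J^2}m-V\int J .
\end{equation}
So the free energy is a strict Lyapunov function on $\Omega$. By Lemma \ref{lem:count} and Theorem \ref{thm:chain}, $\Omega$ is a single static state. For large $j$ the $j$th orbit then eventually stays in the neighborhood of this state, so its data lie in $\Sigma$. This is a contradiction.
\end{proof}

\section{Global Stability of Traveling Waves}\label{sec:waves}

In this section we identify the motion that a generic cell selects.

\begin{theorem}\label{thm:waves}
For every $Z>0$ there is $P_1(Z)>P_0(Z)$, and for every $\alpha_*>\pi^2$ there is $Z_*(\alpha_*)$, with the following property. Suppose that either
\[P_0(Z)<P<P_1(Z),\qquad\text{or}\qquad Z\ge Z_*(\alpha_*)\ \text{ and }\ P_0(Z)<P\le\alpha_*Z .\]
Then:
\begin{enumerate}
\item[(i)] There are finitely many equilibria, and every solution converges in $H^1$ to one of them.
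\item[(ii)] Exactly two equilibria $m_\pm$ are stable. They are strictly monotone traveling waves with $m_-(x)=m_+(-x)$ and velocities $\pm V_T\ne0$. All other equilibria are unstable.
\item[(iii)] The union of the basins of $m_+$ and $m_-$ is open and dense in $X$, and its complement is thin. In these basins the convergence is exponential, and $c(t)\mp V_Tt$ has a finite limit.
\end{enumerate}
\end{theorem}

We perturb from two families of parameters at which a Lyapunov functional is available. One is the threshold curve $\alpha=\alpha_0(\epsilon)$, where Theorem \ref{thm:ineq} applies. The other is the line $\epsilon=0$. We first show that convergence survives such a perturbation, and then examine the two families.

\begin{lemma}\label{lem:pert}
Suppose that $S_{p_0}$ has a strict Lyapunov function and finitely many equilibria. Suppose that their linearizations have no eigenvalue on the imaginary axis, except possibly an algebraically simple zero. Then for $p$ near $p_0$ the semiflow $S_p$ has finitely many equilibria, all close to those of $S_{p_0}$, and every orbit converges.
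\end{lemma}
\begin{proof}
Let $p_j\to p_0$, and let $\Omega_j$ be an $\omega$-limit set of $S_{p_j}$. By Lemma \ref{lem:flow} and Theorem \ref{thm:chain}, every Hausdorff limit of the sets $\Omega_j$ is a single equilibrium of $S_{p_0}$. So, for $p$ near $p_0$, every $\omega$-limit set $\Omega$ of $S_p$ lies in a prescribed small neighborhood of one such equilibrium $m_*$. It therefore lies in the local center manifold of $m_*$ for the parameter $p$, which is a point or a curve.

If it is a curve, the Lyapunov--Schmidt reduction identifies the equilibria near $m_*$ with the zeros of an analytic function of one variable. This function is not identically zero at $p_0$, and hence not for $p$ near $p_0$. So there are finitely many such equilibria. A flow on a curve is a gradient flow, and Theorem \ref{thm:chain} shows that $\Omega$ is a point.
\end{proof}

\begin{lemma}\label{lem:onset}
Let $\epsilon_0\ge0$ and $p_0=(\alpha_0(\epsilon_0),\epsilon_0)$. Statements (i) and (ii) hold for all $p$ near $p_0$ with $\alpha>\alpha_0(\epsilon)$.
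\end{lemma}
\begin{proof}
By \eqref{eq:decay}, $H$ is a strict Lyapunov function for $S_{p_0}$, and $1$ is the only equilibrium. So Lemma \ref{lem:pert} gives (i), and all equilibria lie on the center manifold of $1$.

Choose this manifold of class $C^4$ and symmetric under $x\mapsto-x$. It has the form $m=1+y\,(u_0+o(1))$ in $H^1$ as $(y,p)\to(0,p_0)$, and the flow on it is $\dot y=y\,h(y,p)$ with $h$ even in $y$. The number $h(0,p)$ is the largest eigenvalue at $m=1$, so it has the sign of $\alpha-\alpha_0(\epsilon)$.

Write $h(y,p_0)=h_2y^2+o(y^2)$. On the manifold at $p_0$,
\[H=\tfrac12\|u_0\|^2y^2+O(y^3),\qquad \frac{dH}{dt}=h_2\|u_0\|^2y^4+o(y^4).\]
Comparison with \eqref{eq:decay} gives $h_2<0$. Hence, for $\alpha>\alpha_0(\epsilon)$, the function $h$ has exactly two small zeros $\pm y$, and $\partial_y(yh)<0$ at both. The rest of the spectrum stays in the left half-plane, so the corresponding equilibria are stable.

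Their flows are $w=\pm y\,(u_0'+o(1))$ in $C^1$, so $w$ has a strict sign in $I$. Since $m'=mw$ and $V=-\bar w$, they are strictly monotone and have nonzero velocity.
\end{proof}

For $\epsilon=0$ the function $\zeta=\int_{-1/2}^x(m-1)=-w/\alpha$ solves $\zeta_t=\zeta''+\alpha\zeta(1+\zeta')$, which is the equation of \cite{BKS}. The next lemma is essentially known from \cite{BKS,CR}. We include a short proof of the form that we need.

\begin{lemma}\label{lem:infinite}
Let $\epsilon=0$ and $\alpha>\pi^2$. Then the hypotheses of Lemma \ref{lem:pert} hold. Exactly two equilibria are stable. They are mirror images, and their flows satisfy $w\ne0$ in $I$ and $w'(\pm\frac12)\ne0$. All other equilibria are unstable.
\end{lemma}
\begin{proof}
Since $w_t=\alpha J$, we have
\[\frac d{dt}\Big(H-\frac{\|w\|^2}{2\alpha}\Big)=-\int\frac{J^2}m .\]
At an equilibrium, $\psi=\log m$ solves $\psi''=\alpha(1-e^\psi)$ with Neumann conditions, and $w=\psi'$.

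Let $T(h)$ be the period of the oscillator with energy $\frac12\dot\psi^2+e^\psi-1-\psi=h$. As in \cite{Rot}, we compute its Laplace transform by integrating over the phase plane. Binet's formula then gives
\[\int_0^\infty e^{-qh}T(h)\,dh=\sqrt{\frac{2\pi}q}\,\frac{e^q\,\Gamma(q)}{q^q}=\frac{2\pi}q\exp\int_0^\infty e^{-qh}k(h)\,dh,\]
where $k(h)=\frac1h\big(\frac12-\frac1h+\frac1{e^h-1}\big)>0$. Thus $T(0)=2\pi$ and $T'=2\pi\sum_{j\ge1}k^{*j}/j!>0$. Also $T\to\infty$, because $\int_0^\infty k=\infty$. An equilibrium with $n$ laps on $I$ requires $nT(h)=2\sqrt\alpha$. So there are exactly two for each $n<\sqrt\alpha/\pi$, and there is no other nonconstant equilibrium.

In terms of the primitive $\xi$ of the perturbation, the eigenvalue problem is
\[(\xi'/m)'+\alpha\xi=\lambda\xi/m,\qquad \xi(\pm\tfrac12)=0 .\]
Its eigenvalues are real and simple. The state $m=1$ is unstable because $\alpha>\pi^2$.

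Let $n\ge2$. Take $\xi=m-m(-\frac12)$ on the first two laps and $\xi=0$ elsewhere. On these laps $(\xi'/m)'+\alpha\xi=\alpha(1-m(-\frac12))$, which has the sign of $\xi$. So the Rayleigh quotient of $\xi$ is positive, and the equilibrium is unstable.

Let $n=1$, with $\psi$ decreasing. Let $\eta=\partial_h\psi$, computed along the solutions that have their maximum at $-\frac12$. Then $\eta''+\alpha m\eta=0$, $\eta(-\frac12)>0$ and $\eta'(-\frac12)=0$. By Sturm's theorem, applied to $\eta$ and $\psi'$, the function $\eta$ has exactly one zero in $I$. Differentiating the condition that $\psi'$ vanishes after half a period gives
\[\eta'(\tfrac12)=-\frac{\psi''(\frac12)\,T'(h)}{2\sqrt\alpha}<0 .\]
So $\xi=-\eta'$ solves $(\xi'/m)'+\alpha\xi=0$, vanishes at $-\frac12$, and is positive on $(-\frac12,\frac12]$. By Sturm comparison all eigenvalues are negative. Finally, $w'=\psi''\ne0$ at the ends.
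\end{proof}

The speed of these two waves is the oscillation of $\psi$, which tends to infinity with $\alpha$. So Theorem \ref{thm:waves} includes arbitrarily fast waves.

\begin{proof}[Proof of Theorem \ref{thm:waves}]
In the first regime, (i) and (ii) follow from Lemma \ref{lem:onset}.

For the second regime, let $p_0=(\alpha,0)$ with $\alpha>\pi^2$. Lemmas \ref{lem:pert} and \ref{lem:infinite} give (i) for $p$ near $p_0$. By the implicit function theorem the two stable equilibria continue uniquely. They remain stable, and their flows keep a strict sign because they vary continuously in $C^1$. Every other equilibrium is close to an unstable equilibrium of $S_{p_0}$, and is unstable by continuity of isolated eigenvalues. This proves (ii) near $p_0$.

Lemma \ref{lem:onset} covers a neighborhood of $(\pi^2,0)$. Finitely many of these neighborhoods cover the segment $[\pi^2,\alpha_*]\times\{0\}$. Since $P>P_0$ implies $\alpha>\pi^2$, this yields $Z_*(\alpha_*)$.

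It remains to prove (iii). By the principle of linearized stability \cite{Hen}, the basins of $m_\pm$ are open and the convergence in them is exponential. So $\dot c=V(t)$ converges exponentially to $\pm V_T$. Every other orbit converges to one of finitely many unstable equilibria. By Lemma \ref{lem:thin} the data of these orbits form a thin set, and the complement of a thin set is dense by Baire's theorem.
\end{proof}

\section{Appendix A}

Here we prove Lemma \ref{lem:U} and the properties of the minimizer used above.

Replacing a sign-changing $w$ by $|w|$ strictly lowers the quotient in \eqref{eq:threshold} when $\epsilon>0$. So every minimizer has one sign, and the minimizer is unique up to a factor. It satisfies \eqref{eq:U}. Its slope $s=U'(0)$ is positive, since $U''(0)=-1$. The equation is autonomous, so $U$ is even, increases on $(0,L/2)$, and has $U''(L/2)<0$. The last fact says that $(1-\mu)A<1$. Integrating \eqref{eq:U} gives $s=\mu L/2$.

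By \eqref{eq:threshold}, $\mu$ is strictly decreasing in $L$, and $\pi^2/L^2\le\mu\le1+\pi^2/L^2$. For $L=\sqrt{12}$ the parabola $x(L-x)/2$ is a positive eigenfunction with eigenvalue $1$. Hence $\mu\le1$ exactly when $L\ge\sqrt{12}$.

\begin{proof}[Proof of Lemma \ref{lem:U}]
Put $t=U/A$. The first integral of \eqref{eq:U} is
\[U'^2=s^2(1-t)(1-\lambda t),\qquad \lambda=\frac{(1-\mu)A^2}{s^2},\qquad s^2(1+\lambda)=2A .\]
Thus $\lambda>-1$, and $\lambda<1$ because $U''(L/2)<0$. In particular $s^2\ge A$. On $(0,L/2)$,
\[(1-t)\,dx=\frac As\,\varpi(t)\,dt,\qquad \varpi(t)=\sqrt{\frac{1-t}{1-\lambda t}},\]
and $\varpi$ decreases from $1$ to $0$.

The mean of $t$ with respect to $dx$ is $1/A$. Let $t_0$ be its mean with respect to $(1-t)\,dx$. Both means increase with $\lambda$, because $(1-\lambda_1t)/(1-\lambda_2t)$ increases in $t$ when $\lambda_2>\lambda_1$. At $\lambda=-1,0,1$ the first mean equals $\frac2\pi,\frac23,1$, and the second equals $\frac{1-\pi/4}{\pi/2-1},\frac25,\frac12$. Define $\beta$ by $\beta A=1/(1+t_0)$. Since $\lambda\ge0$ when $\mu\le1$, we obtain
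\[A\le\tfrac\pi2,\quad \tfrac23\le\beta A\le\tfrac34\quad\text{for all }L,\qquad\qquad A\le\tfrac32,\quad \beta A\le\tfrac57\quad\text{if }\mu\le1 .\]

The function $\beta A^2(1-t)(t-t_0)=U-\beta U^2-A(1-\beta A)$ is even and has mean zero. Therefore $1-\beta\kappa^2=A(1-\beta A)$, this function equals $\Pi'$, and $\Pi$ is odd and vanishes at the ends. On $(0,L/2)$,
\[|\Pi|=\frac{\beta A^3}s\int_0^t(t_0-\tau)\,\varpi(\tau)\,d\tau\le\frac{\beta A^3}{2s}\,t(1-t).\]
To see the inequality, let $D(t)=\frac12t(1-t)-\int_0^t(t_0-\tau)\varpi\,d\tau$, so that $D(0)=D(1)=0$. On $[0,\frac12]$ we have $D'\ge0$, since $t_0\le\frac12$ and $\varpi\le1$. On $(\frac12,1)$,
\[D'=\Big(t-\frac12\Big)\Big[\frac{t-t_0}{t-\frac12}\,\varpi(t)-1\Big],\]
and the bracket is decreasing. So $D$ first increases and then decreases, and $D\ge0$. It follows that
\[\|\Pi\|^2\le\frac{\beta^2A^6}{4s^2}\cdot\frac{2A}s\int_0^1t^2(1-t)\,dt=\frac N{24s^3},\qquad \|\Pi\|_\infty^2\le\frac{\beta^2A^6}{64s^2}\le\frac N{64s^2}.\]

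It remains to check the two strict inequalities in \eqref{eq:Pi}. We use $s^2\gamma=(1-\mu)s^2+\pi^2\mu^2$ and $\frac19\tanh\sqrt3>0.104$.

Let $\mu\le1$, so that $L\ge\sqrt{12}$ and $N\le\frac{25}{49}A^5$. Then
\[\frac N{24s^3}\le\frac{25}{49\cdot24}\Big(\frac32\Big)^{7/2}<0.088<\frac19\tanh\frac L2 .\]
Next, $s^2\gamma\ge A\,q(\mu)$ with $q(\mu)=1-\mu+6.5\mu^2\ge0.96$. On $[0,\frac13]$ we use $A\le1/(1-\mu)$. There $(1-\mu)^4q$ is decreasing, since $q'/q<3.5$. On $[\frac13,1]$ we use $A\le\frac32$, and there $q$ is increasing. In both cases $A^4/q\le(\frac32)^4/q(\frac13)<3.65$. Hence
\[0.21\,N\le0.21\cdot\tfrac{25}{49}\cdot3.65\,s^2\gamma<0.392\,s^2\gamma .\]

Let $\mu>1$, so that $L<\sqrt{12}$ and $N\le\frac9{16}(\frac\pi2)^5<5.4$. Since $s\ge\pi^2/2L$, we have $N/24s^3<0.002L^3$. This is less than $\frac19\tanh(L/2)$ at $L=\sqrt{12}$. The same holds for smaller $L$, because $L^{-3}\tanh(L/2)$ is decreasing. Finally $\gamma\ge3\pi^2/L^2$, so $\frac25s^2\gamma\ge\frac3{10}\pi^2>0.21\,N$.
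\end{proof}

\section{Appendix B}

Here we state the results on semiflows used in the main text.

A compact invariant set $\Omega$ is \emph{internally chain transitive} if, for any $a,b\in\Omega$ and $\eta,T>0$, there are points $a=a_0,\dots,a_n=b$ in $\Omega$ and times $t_i\ge T$ with $\operatorname{dist}(S(t_i)a_i,a_{i+1})<\eta$. A \emph{strict Lyapunov function} is a continuous function that strictly decreases along nonconstant orbits.

\begin{theorem}[\cite{Ben,HSZ}]\label{thm:chain}
The $\omega$-limit set of a precompact orbit is internally chain transitive. Suppose that semiflows $S_j$ converge to $S$ uniformly on compact sets of times and data. If internally chain transitive sets of $S_j$ converge in the Hausdorff metric, then their limit is internally chain transitive for $S$.

An internally chain transitive set is connected. If it carries a strict Lyapunov function and contains at most countably many equilibria, then it is a single equilibrium.
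\end{theorem}

We also use the local invariant manifold theorems for semilinear parabolic equations \cite{CHT,Hen,VI}. Near an equilibrium there is a center manifold of any prescribed finite smoothness. It depends smoothly on parameters, can be chosen to respect symmetries, and contains all complete orbits that stay in a small neighborhood. There is also a $C^1$ center-stable manifold, which contains all forward orbits that stay in a small neighborhood. Its codimension is the number of eigenvalues with positive real part.

\begin{lemma}\label{lem:thin}
Every unstable equilibrium of \eqref{eq:w} has a neighborhood such that the data of the orbits eventually staying in it form a thin set.
\end{lemma}
\begin{proof}
The local center-stable manifold lies in a set $\{F=0\}$, where $F$ is a $C^1$ function with $dF\ne0$. The data in question lie in the union over $n\in\mathbb N$ of the sets $\{F\circ S_p(n)=0\}$. These sets are hypersurfaces if the derivative of $S_p(n)$ has dense range.

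The linearized equation is $u_t=u''-(uw+mW)'$, where $W$ is the flow generated by $u$. Its $L^2$ adjoint, with time reversed, has the form $z_t=z''+\mathcal B(t)z$ with $\|\mathcal B(t)z\|\le C\|z'\|$. For such equations, a solution that vanishes at the final time vanishes identically \cite{BT}. So the evolution operator $\mathcal U(t,0)$ of the linearized equation has dense range among $L^2$ functions of mean zero.

The operator $\mathcal U(n,n-\tau)$ is bounded from $L^2$ to $H^1$, and it tends strongly to the identity on $H^1$ as $\tau\to0$. Hence the range of $\mathcal U(n,0)=\mathcal U(n,n-\tau)\,\mathcal U(n-\tau,0)$ is also dense in the $H^1$ norm.
\end{proof}

\end{document}
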